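# Exact first order conditions for the boundary control of a phase field system with a nonsmooth potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary control of a Caginalp system with a dynamic boundary condition for the temperature. Colli, Gilardi and Marinoschi obtained optimality conditions for this problem when the subdifferential of the convex part of the potential is a $C^2$ function on an open interval. We prove a multiplier rule for every lower semicontinuous convex part. For the double obstacle potential, we attach an optimality system of Mordukhovich type to each compact subset of the contact set, and we show that all these systems are solvable if and only if the control has no descent direction. We also obtain a formula for the directional derivative of the cost. Neither a constraint qualification nor any regularity of the contact set is assumed.

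## 1. Introduction

The subject of this paper is the first order theory of the control problem introduced in [5], for potentials that need not be differentiable. We begin with the model.

Let $\Omega\subset\mathbb R^3$ have boundary $\Gamma$, and put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. The temperature $\vartheta$ and the order parameter $\varphi$ obey

$$\partial_t\vartheta-\Delta\vartheta+\lambda(\varphi)\partial_t\varphi=0\quad\text{in }Q,\tag{1.1}$$

$$\partial_t\varphi-\sigma\Delta\varphi+\xi+\pi(\varphi)=\vartheta\lambda(\varphi),\qquad \xi\in\beta(\varphi)\quad\text{in }Q,\tag{1.2}$$

$$\partial_{\mathbf n}\vartheta+\tau\partial_t\vartheta_\Gamma+\alpha(\vartheta_\Gamma-mu)=0,\qquad\partial_{\mathbf n}\varphi=0\quad\text{on }\Sigma,\tag{1.3}$$

$$\vartheta(0)=\vartheta_0,\qquad\varphi(0)=\varphi_0.\tag{1.4}$$

The subscript $\Gamma$ indicates a trace, $\beta$ is the subdifferential of a convex function $\widehat\beta$, and $\pi$ is a Lipschitz perturbation. One minimizes

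$$\mathcal J(u)=\frac{\kappa_1}2\int_Q|\vartheta-\vartheta_Q|^2+\frac{\kappa_2}2\int_\Omega|\varphi(T)-\varphi_\Omega|^2$$

over $\mathcal U_{ad}=\{u\in L^2(\Sigma):u_{\min}\le u\le u_{\max}\}$.

In [5], optimal controls are shown to exist for general $\beta$. The main theorem of that paper is a pointwise minimum condition for the trace of an adjoint variable. It requires $\beta$ to be a $C^2$ function on an open domain, as happens for the quartic and logarithmic potentials. More singular potentials are left open there. The leading example is the double obstacle potential, for which $\widehat\beta$ is the indicator function $I_{[-1,1]}$.

Our first result, Theorem 2.2, extends the minimum condition to every $\beta$. It also determines the sign of the second adjoint variable at the ends of the vertical segments of the graph. Our main result, Theorem 2.5, concerns the double obstacle potential and gives multiplier conditions that are *equivalent* to first order minimality.

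We next compare these results with the literature. Adjoint equations containing a measure are classical in the control of variational inequalities [1]. For phase field models with obstacles, optimality systems have been derived by penalization [8] and by the deep quench limit [4], the latter also for a system of Caginalp type [6]. These procedures lead to slackness relations of weak or Clarke (C-) type, which do not exclude descent directions.

Strong stationarity [14] does exclude them. Christof [3] proved directional differentiability for the unilateral parabolic obstacle problem and deduced strong stationarity when the admissible directions are dense. Blomeyer and Christof [2] recently proved directional differentiability for the scalar bilateral problem, deferring optimality systems to later work. Our controls are constrained and act on the boundary of a different equation, and strong stationarity can fail for them (see the Appendix).

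Mordukhovich (M-) stationarity lies between the two notions. In finite dimensions, Harder [10] obtained a still stronger condition, called P-stationarity, for each partition of the biactive indices. Harder and Wachsmuth [12] proved M-stationarity for a class of problems in Lebesgue spaces under structural assumptions. For the elliptic obstacle problem with control constraints, the argument of [17] needs an additional hypothesis in dimension greater than one, and the limiting normal cone is then too large [11]. Theorem 2.5 is a parabolic counterpart of Harder's conditions, together with their converse. To our knowledge, neither implication was known for a parabolic obstacle problem with control constraints.

We do not regularize the state system. We use adjoint equations whose coefficients are secant slopes of $\beta$, an idea related to the averaged adjoint method [16], and we select the secant by Brouwer's theorem. Fixed point proofs of multiplier rules occur in [9] and [10]. The additional ingredient here is that the coefficient depends on the sign of the adjoint variable.

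Section 2 contains the precise statements. Sections 3 and 4 give estimates for the state and adjoint systems. The necessary conditions are proved in Section 5 and the converse in Section 6. The Appendix contains two examples.

## 2. Statement of the problem and results

The set $\Omega$ is bounded, open, connected and smooth. We write

$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0\},$$

$$\mathcal Z=H^1(0,T;H)\cap L^2(0,T;W),$$

$$\mathcal P=\{v\in H^1(0,T;H)\cap L^\infty(0,T;V):v_\Gamma\in H^1(0,T;L^2(\Gamma))\}.$$

The norm of $L^r(Q)$ or $L^r(\Sigma)$ is $\|\cdot\|_r$, and $v^\pm=\max\{\pm v,0\}$. Neighborhoods of subsets of $\overline Q$ are taken in $\overline Q$. Our standing assumptions are

$$\sigma,\tau,\alpha>0,\quad 0\le m\in L^\infty(\Gamma),\quad \pi,\lambda\in C^1(\mathbb R)\text{ are Lipschitz},\tag{2.1}$$

$$\widehat\beta:\mathbb R\to[0,+\infty]\text{ is convex and l.s.c.},\quad\widehat\beta(0)=0,\quad\beta=\partial\widehat\beta,\tag{2.2}$$

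$$\vartheta_0\in V\cap L^\infty(\Omega),\quad\varphi_0\in W,\quad\beta^\circ(\varphi_0)\in L^\infty(\Omega),\tag{2.3}$$

$$\kappa_1,\kappa_2\ge0,\quad\vartheta_Q\in L^2(Q),\quad\varphi_\Omega\in V,\quad u_{\min}\le u_{\max}\text{ belong to }L^\infty(\Sigma),\tag{2.4}$$

where $\beta^\circ$ is the minimal section of $\beta$. Equation (1.1) and its boundary condition mean that, for every $v\in V$ and a.e. in $(0,T)$,

$$\int_\Omega\big(\partial_t\vartheta+\lambda(\varphi)\partial_t\varphi\big)v+\int_\Omega\nabla\vartheta\cdot\nabla v+\int_\Gamma\big(\tau\partial_t\vartheta_\Gamma+\alpha(\vartheta_\Gamma-mu)\big)v_\Gamma=0.\tag{2.5}$$

We take the following from the well-posedness and regularity theorems of [5, Sect. 2].

**Theorem 2.1.** *For each $u\in\mathcal U_{ad}$, problem (1.1)–(1.4) has exactly one solution with $\vartheta\in\mathcal P$, $\xi\in L^\infty(0,T;H)$ and*
$$\varphi\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W)\subset C(\overline Q).$$
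*The functions $\vartheta,\varphi,\xi$ are bounded in $L^\infty(Q)$, uniformly for $u\in\mathcal U_{ad}$.*

Fix $u^*\in\mathcal U_{ad}$, with state $(\vartheta^*,\varphi^*,\xi^*)$, and set

$$D_s(v)=\frac{\mathcal J(u^*+s(v-u^*))-\mathcal J(u^*)}s\qquad(v\in\mathcal U_{ad},\ 0<s\le1).\tag{2.6}$$

We call $u^*$ *stationary* if $\liminf_{s\searrow0}D_s(v)\ge0$ for every $v\in\mathcal U_{ad}$. Every local minimizer, even in the topology of $L^\infty(\Sigma)$, is stationary.

Put
$$b=\vartheta^*\lambda'(\varphi^*)-\pi'(\varphi^*),\qquad q_T=\kappa_2(\varphi^*(T)-\varphi_\Omega).$$
An *adjoint triplet* consists of $p\in\mathcal P$ with $p(T)=0$, of $q\in L^\infty(0,T;H)\cap L^2(0,T;V)$, and of a finite signed Radon measure $\nu$ on $\overline Q$, subject to three conditions. In them, $g=bq+\lambda(\varphi^*)\partial_tp$. First, for every $v\in V$ and a.e. in $(0,T)$,

$$-\int_\Omega\partial_tp\,v+\int_\Omega\nabla p\cdot\nabla v+\int_\Gamma(\alpha p_\Gamma-\tau\partial_tp_\Gamma)v_\Gamma=\int_\Omega\big(\lambda(\varphi^*)q+\kappa_1(\vartheta^*-\vartheta_Q)\big)v.\tag{2.7}$$

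Second, for every $v\in H^1(Q)\cap C(\overline Q)$ with $v(0)=0$,

$$\int_Q(q\,\partial_tv+\sigma\nabla q\cdot\nabla v)+\int_{\overline Q}v\,d\nu=\int_Qgv+\int_\Omega q_Tv(T).\tag{2.8}$$

Third, for every nonnegative $\psi\in C^1(\overline Q)$ with $\psi(0)=0$,

$$\int_Q\Big(\frac12q^2\partial_t\psi+\sigma\nabla q\cdot\nabla(q\psi)\Big)\le\int_Qgq\psi+\frac12\int_\Omega q_T^2\psi(T).\tag{2.9}$$

The last condition is the weak form of the Clarke sign condition $q\nu\ge0$. We write $\ell_p(h)=\alpha\int_\Sigma mp_\Gamma h$. The inequality $\ell_p(v-u^*)\ge0$ holds for all $v\in\mathcal U_{ad}$ if and only if

$$mp_\Gamma\,(y-u^*)\ge0\quad\text{for all }y\in[u_{\min},u_{\max}],\quad\text{a.e. on }\Sigma.\tag{2.10}$$

Let $R\subset\mathbb R$ be the open set of points near which $\beta$ is a Lipschitz function. For $r\in R$, let $\underline D\beta(r)$ and $\overline D\beta(r)$ be the lower and upper limits of the difference quotients of $\beta$ at $r$.

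**Theorem 2.2.** *Assume (2.1)–(2.4), and let $u^*$ be stationary. Then there is an adjoint triplet satisfying (2.10) and*

$$q\,(\xi^*-y)\ge0\quad\text{for all }y\in\beta(\varphi^*),\quad\text{a.e. in }Q,\tag{2.11}$$

$$\nu=\gamma q\ \text{ on }\{\varphi^*\in R\},\quad\text{for a measurable }\gamma\text{ with }\ \underline D\beta(\varphi^*)\le\gamma\le\overline D\beta(\varphi^*).\tag{2.12}$$

**Remark 2.3.** Under the hypotheses of the optimality theorem of [5], the boundedness of $\xi^*$ gives $\varphi^*(\overline Q)\subset R$. Then $\nu=\beta'(\varphi^*)q$, and (2.7), (2.8), (2.10) are the conditions of [5]. In general, (2.11) gives $q=0$ where $\xi^*$ is interior to a vertical segment of the graph, $q\ge0$ at its upper end, and $q\le0$ at its lower end. We do not claim a converse for general $\beta$.

Now let $\beta=\partial I_{[-1,1]}$, and set
$$A=\{(t,x)\in\overline Q:|\varphi^*(t,x)|=1\},\qquad P=\{\xi^*\ne0\}.$$
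By a *cutoff* we mean a smooth function on $\overline Q$ with values in $[0,1]$ and zero normal derivative. Smooth functions with zero normal derivative are dense in $C(\overline Q)$ and stable under smooth superposition. Hence, given two disjoint compact sets, some cutoff equals $0$ near one and $1$ near the other. In particular, we can fix a smooth $\chi$ with
$$|\chi|\le1,\qquad\partial_{\mathbf n}\chi=0,\qquad\chi=-\operatorname{sign}\varphi^*\ \text{ on }\{|\varphi^*|\ge1/2\}.$$
It allows us to treat both obstacles at once.

Write $L=\partial_t-\sigma\Delta$ and $L^*=-\partial_t-\sigma\Delta$, always with Neumann conditions. For $r\in H^1(Q)$, the inequality $Lr\le f$ means that
$$\int_Q(\partial_tr\,v+\sigma\nabla r\cdot\nabla v)\le\int_Qfv\quad\text{whenever }0\le v\in L^2(0,T;V),$$
and similarly for $L^*$.

Since $\nu$ can charge Lebesgue null sets, we need a pointwise substitute for $P$. Let $G_kf\in\mathcal Z$ solve $Lv+k|\xi^*|v=f$ with $v(0)=0$. The functions $w_k=G_k1$ are continuous, nonnegative and nonincreasing in $k$ (see Section 3). Define the Borel set

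$$S=\{(t,x)\in\overline Q:w_\infty(t,x)=0\},\qquad w_\infty=\inf_kw_k.\tag{2.13}$$

Integration of the equation gives $k\int_Q|\xi^*|w_k\le|Q|$, so almost every point of $P$ lies in $S$. This set plays the role of the fine support of the multiplier in the elliptic theory (cf. [17]).

We also need a notion of vanishing on a compact set. It is modeled on the definition of $H^1_0$ and involves a fixed constant $C_0$.

**Definition 2.4.** A nonnegative $r\in L^2(Q)$ *vanishes on* a compact set $F\subset\overline Q$ if it is the limit in $L^2(Q)$ of nonnegative functions $r_n\in H^1(Q)$, each equal to zero near $F$, such that

$$L^*r_n\le e_n,\qquad\|e_n\|_2+\|r_n(T)\|_H\le C_0\tag{2.14}$$

for some $e_n\in L^2(Q)$. For compact $F\subset A$, possibly empty, $\mathcal M(F)$ is the set of adjoint triplets such that

$$\operatorname{supp}\nu\subset A,\qquad q=0\ \text{ a.e. in }P,\tag{2.15}$$

$$(\chi q)^-\ \text{ vanishes on }F,\tag{2.16}$$

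$$\chi\nu\ge0\ \text{ on }A\setminus(F\cup S).\tag{2.17}$$

By (2.14), the $r_n$ are bounded in $L^2(0,T;V)$. Mazur's lemma then shows that, for a.e. $t$, $r(t)$ is a limit in $V$ of functions equal to zero near the section of $F$ at time $t$. Thus (2.16) implies $\chi q\ge0$ a.e. in $F$, and it also carries information when $F$ is a null set.

**Theorem 2.5.** *Assume (2.1)–(2.4) with $\beta=\partial I_{[-1,1]}$, and let $u^*\in\mathcal U_{ad}$. Let $C_0$ be sufficiently large, in terms of the data and $\chi$ only. Then every $\mathcal M(F)$ is nonempty, and the following hold.*

*i) For each $v\in\mathcal U_{ad}$, the derivative $\mathcal J'(u^*;v-u^*)=\lim_{s\searrow0}D_s(v)$ exists, and*

$$\mathcal J'(u^*;v-u^*)=\inf_{F\subset A\ \mathrm{compact}}\ \ \sup_{(p,q,\nu)\in\mathcal M(F)}\ \alpha\int_\Sigma mp_\Gamma(v-u^*).\tag{2.18}$$

*ii) The control $u^*$ is stationary if and only if, for every compact $F\subset A$, some triplet in $\mathcal M(F)$ satisfies (2.10).*

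**Remark 2.6.** Conditions (2.7)–(2.10) and (2.15) express C-stationarity. On the biactive set $A\setminus S$, conditions (2.16) and (2.17) add that one of $\chi q$ and $\chi\nu$ is nonnegative, and $F$ prescribes which one. Read pointwise together with $q\nu\ge0$, this says that both are nonnegative or their product is zero, which is the condition of M-type. The Appendix shows that the single set $F=A$ does not suffice in ii), and that the triplet must be allowed to depend on $F$.

Below, $c$ denotes constants that depend only on the data and, in the obstacle case, on $\chi$. A subscript marks any further dependence.

## 3. The state system

We use three standard facts on $L$, and their analogues for $L^*$. The first is the weak comparison principle for $L+a$ with $0\le a\in L^\infty(Q)$. The second consists of Kato's inequality and Stampacchia's lemma: for $z\in\mathcal Z$,

$$Lz^+\le1_{\{z>0\}}Lz,\qquad L|z|\le(\operatorname{sign}z)Lz,\qquad Lz=0\ \text{ a.e. in }\{z=0\}.\tag{3.1}$$

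The third is the smoothing estimate for $G=G_0$. If $f\in L^6(0,T;H)$, then $Gf\in C(\overline Q)$ and

$$\|Gf(t)\|_{L^\infty(\Omega)}\le c\int_0^t(t-s)^{-3/4}\|f(s)\|_H\,ds\le c\|f\|_{L^6(0,t;H)}.\tag{3.2}$$

Since $|G_kf|\le G|f|$ and $G_kf=G(f-k|\xi^*|G_kf)$, each $G_k$ also maps $L^6(0,T;H)$ boundedly into $C(\overline Q)$. For $f\ge0$, comparison shows that $G_kf$ is nonnegative and nonincreasing in $k$.

For two controls $u_1,u_2\in\mathcal U_{ad}$, let $\Theta,z,\zeta,f$ be the differences of the corresponding functions $\vartheta$, $\varphi$, $\xi$ and $\vartheta\lambda(\varphi)-\pi(\varphi)$. Then
$$Lz+\zeta=f,\qquad z(0)=0,\qquad z\zeta\ge0,\qquad|f|\le c(|\Theta|+|z|).$$
We denote by $\widehat\lambda$ a primitive of $\lambda$.

**Lemma 3.1.** *We have*

$$L|z|+|\zeta|\le|f|,\tag{3.3}$$

$$\|\Theta\|_2+\|f\|_{L^6(0,T;H)}+\|z\|_\infty+\|\nabla z\|_2+\|G|\zeta|\|_\infty+\|\zeta\|_1\le c\|u_1-u_2\|_2.\tag{3.4}$$

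*In particular, $\mathcal J$ is Lipschitz on $\mathcal U_{ad}$ for the norm of $L^2(\Sigma)$.*

*Proof.* Where $z\ne0$, we have $\zeta\operatorname{sign}z=|\zeta|$. Where $z=0$, we have $\zeta=f$ a.e. Hence (3.1) gives (3.3), a form of the $L^1$ estimate of Brezis and Strauss [13] (see also [2]). Comparison and the test function $1$ yield

$$|z|+G|\zeta|\le G|f|,\qquad\|\zeta\|_1\le\|f\|_1.\tag{3.5}$$

Give $\mathcal H=H\times L^2(\Gamma)$ the scalar product with weight $\tau$ on the second factor. The form $\int_\Omega\nabla w\cdot\nabla v+\alpha\int_\Gamma w_\Gamma v_\Gamma$, on the pairs $(v,v_\Gamma)$ with $v\in V$, defines a nonnegative selfadjoint operator $\mathcal A$ in $\mathcal H$. By (2.5), $U(t)=\int_0^t(\Theta,\Theta_\Gamma)$ solves

$$U'+\mathcal AU=\Big(\widehat\lambda(\varphi_2)-\widehat\lambda(\varphi_1),\ \frac{\alpha m}\tau\int_0^t(u_1-u_2)\Big),\qquad U(0)=0.$$

By de Simon's maximal regularity theorem [7], the norm of $U'$ in $L^6(0,t;\mathcal H)$ is at most a constant, independent of $t$, times that of the right-hand side. Together with (3.2) and (3.5), this gives

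$$\|z(t)\|_{L^\infty(\Omega)}^6+\int_0^t\big(\|\Theta\|_H^6+\|f\|_H^6\big)\le c\int_0^t\|z\|_{L^\infty(\Omega)}^6+c\|u_1-u_2\|_2^6.$$

Gronwall's lemma bounds the left-hand side. The bounds for $\zeta$ follow from (3.5) and (3.2), and that for $\nabla z$ by testing $Lz+\zeta=f$ with $z$. ∎

From now on, $\Theta,z,\zeta,f$ refer to $u_1=u$ and $u_2=u^*$.

## 4. The adjoint system

The next identity replaces the chain rule.

**Lemma 4.1.** *For every adjoint triplet and $u\in\mathcal U_{ad}$,*

$$\mathcal J(u)-\mathcal J(u^*)=\ell_p(u-u^*)+\int_{\overline Q}z\,d\nu-\int_Qq\zeta+o(\|u-u^*\|_2).\tag{4.1}$$

*The remainder is uniform over triplets for which $\|q\|_2+\|\partial_tp\|_2$ is bounded.*

*Proof.* Test the difference of the equations (2.5) with $p$, and (2.7) with $\Theta$. Integration by parts in time gives
$$\kappa_1\int_Q(\vartheta^*-\vartheta_Q)\Theta=\ell_p(u-u^*)+\int_Q\big(\widehat\lambda(\varphi)-\widehat\lambda(\varphi^*)\big)\partial_tp-\int_Q\lambda(\varphi^*)q\Theta.$$
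The choice $v=z$ in (2.8) gives
$$\int_\Omega q_Tz(T)=\int_{\overline Q}z\,d\nu+\int_Qq(f-\zeta)-\int_Qgz.$$
By (3.4), the two left-hand sides add up to $\mathcal J(u)-\mathcal J(u^*)+O(\|u-u^*\|_2^2)$. The terms on the right that do not appear in (4.1) are
$$\int_Qq\big(f-bz-\lambda(\varphi^*)\Theta\big)+\int_Q\big(\widehat\lambda(\varphi)-\widehat\lambda(\varphi^*)-\lambda(\varphi^*)z\big)\partial_tp.$$
Both brackets are $o(\|u-u^*\|_2)$ in $L^2(Q)$, by (3.4) and the uniform continuity of $\pi'$ and $\lambda'$ on bounded sets. ∎

Given nonnegative $a_1,a_2\in L^\infty(Q)$, we couple (2.7) and $p(T)=0$ with the semilinear problem

$$L^*q+\nu=g,\qquad\nu=a_1q^+-a_2q^-,\qquad q(T)=q_T.\tag{4.2}$$

**Lemma 4.2.** *This system has a unique solution $(p,q)\in\mathcal P\times\mathcal Z$, and $(p,q,\nu)$ is an adjoint triplet. With $c$ independent of $a_1,a_2$,*

$$\|p\|_{\mathcal P}+\|q\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\|\nu\|_1+\int_Q\nu q\le c,\tag{4.3}$$

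$$L^*|q|+|\nu|\le|g|.\tag{4.4}$$

*On bounded subsets of $L^\infty(Q)^2$, the map $(a_1,a_2)\mapsto p$ is continuous from $L^1(Q)^2$ to $\mathcal P$. Every sequence of solutions, with arbitrary coefficients, has a subsequence converging to an adjoint triplet in the sense that*

$$p_n\to p\ \text{in }\mathcal P,\qquad q_n\to q\ \text{in }L^2(Q)\text{ and a.e.},\qquad\nu_n\to\nu\ \text{weakly star in }C(\overline Q)^*.\tag{4.5}$$

*Proof.* Equation (2.7) is a linear backward equation governed by $\mathcal A$. Its solution depends affinely and continuously on $q\in L^2(Q)$, with values in $\mathcal P$. Differences of solutions satisfy

$$\int_t^T\|\partial_t\delta p\|_H^2\le c\int_t^T\|\delta q\|_H^2.\tag{4.6}$$

Given $\bar q\in L^2(Q)$, compute $p$ and $g$ from $\bar q$, and solve (4.2) for $q\in\mathcal Z$. This is possible since the nonlinearity is Lipschitz and $q_T\in V$. The nonlinearity is also nondecreasing, so (4.6) gives $\|\delta q(t)\|_H^2\le c\int_t^T\|\delta\bar q\|_H^2$. Hence an iterate of $\bar q\mapsto q$ is a contraction, which proves existence and uniqueness.

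Since $\nu q\ge0$, testing (4.2) with $q\psi$ gives (2.9). Testing with $q$ and using (4.6) and Gronwall's lemma bounds all terms of (4.3) except $\|\nu\|_1$. Kato's inequality gives (4.4), and testing (4.4) with $1$ bounds $\|\nu\|_1$.

If $\hat q$ corresponds to $(\hat a_1,\hat a_2)$, the same energy estimate yields
$$\|\hat q-q\|_2\le c\|(\hat a_1-a_1)q^+-(\hat a_2-a_2)q^-\|_2.$$
The asserted continuity follows by dominated convergence.

Finally, (4.3) bounds $q_n$ in $L^2(0,T;V)$ and $\partial_tq_n$ in $L^1(0,T;W^*)$. Such a sequence is relatively compact in $L^2(Q)$ by [15, Sect. 8, Cor. 4]. This gives (4.5), with $g_n\to g$ in $L^2(Q)$ and $q_n\to q$ weakly in $L^2(0,T;V)$. We pass to the limit in (2.7) and (2.8) directly, and in (2.9) by lower semicontinuity. ∎

## 5. Necessary optimality conditions

Let $K_1\subset K_2\subset\dots$ be convex hulls of nonempty finite subsets of $\mathcal U_{ad}$. Let $s_n\in(0,1]$ tend to zero, and put $\eta_n=s_n/n^2$. For $v\in K_n$, consider the control $u=u^*+s_n(v-u^*)$ and the regularized secant slope

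$$a=\frac{|\zeta|+\eta_nd_n}{|z|+\eta_n},\tag{5.1}$$

where $d_n$ is a measurable function, independent of $v$, with $0\le d_n\le n$. For fixed $n$, the function $a$ is bounded uniformly in $v$. By (3.4), it depends continuously on $v$ in $L^1(Q)$. Since $z\zeta\ge0$,

$$|az-\zeta|=\big|a|z|-|\zeta|\big|=\eta_n|a-d_n|\le\eta_n(a+n).\tag{5.2}$$

**Lemma 5.1.** *For each $n$ and $v\in K_n$, let nonnegative coefficients $a_1,a_2$ be given. Assume that, for fixed $n$, they are bounded uniformly in $v$ and continuous in $v$ with values in $L^1(Q)$. Assume also that the solution from Lemma 4.2 satisfies*

$$\nu z-q\zeta\le\eta_n(|\nu|+n|q|)\quad\text{a.e. in }Q.\tag{5.3}$$

*Then there are $v_n\in K_n$ such that every subsequential limit (4.5) of the associated triplets satisfies*

$$\ell_p(v-u^*)\ge\liminf_{n\to\infty}\ \min_{K_n}D_{s_n}\quad\text{for all }v\in\bigcup_nK_n.\tag{5.4}$$

*Proof.* Let $p^v$ be the function $p$ associated with $v$, and let $\Pi_n$ be the projection of $L^2(\Sigma)$ onto $K_n$. The map $v\mapsto\Pi_n(v-\alpha mp^v_\Gamma)$ is continuous on $K_n$. By Brouwer's theorem it has a fixed point $v_n$. With $p_n=p^{v_n}$, this means that $\ell_{p_n}(v-v_n)\ge0$ for all $v\in K_n$.

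By (4.3), the right-hand side of (5.3) has integral at most $cs_n/n$. Dividing (4.1) by $s_n$, we obtain
$$\ell_{p_n}(v-u^*)\ge\ell_{p_n}(v_n-u^*)\ge D_{s_n}(v_n)-o(1)\qquad(v\in K_n),$$
and (5.4) follows. ∎

If $u^*$ is stationary, we take $\bigcup_nK_n$ dense in $\mathcal U_{ad}$. The functions $D_s$ have a common Lipschitz constant and $K_n$ is compact. Therefore

$$\min_{K_n}D_{s_n}\ge-1/n\tag{5.5}$$

whenever $s_n$ is small enough. With this choice, (5.4) implies (2.10).

**Proof of Theorem 2.2.** Choose $K_n$ and $s_n$ as just described. By (3.4), we may also require $\|z\|_\infty+\eta_n\le n^{-2}$ for all $v\in K_n$. Let $d_n=\min\{n,\underline D\beta(\varphi^*)\}$ on $\{\varphi^*\in R\}$ and $d_n=0$ elsewhere. Set
$$E_n^\pm=\{\xi^*\pm1/n\in\beta(\varphi^*)\},\qquad a_1=\max\{a,n1_{E_n^+}\},\qquad a_2=\max\{a,n1_{E_n^-}\}.$$

In $E_n^+\cap\{z>0\}$, the monotonicity of $\beta$ gives $\zeta\ge1/n$, so $a\ge n$ and $a_1=a$. Thus $(a_1-a)z\le0$ a.e. in $Q$. In the same way, $(a_2-a)z\ge0$. Consequently,
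$$\nu z-q\zeta=q(az-\zeta)+(a_1-a)zq^+-(a_2-a)zq^-\le\eta_n(a+n)|q|.$$
As $a|q|\le|\nu|$, condition (5.3) holds. Lemmas 5.1 and 4.2 provide an adjoint triplet satisfying (2.10).

By (4.3), $\int_{E_n^\pm}|q_n^\pm|^2\le c/n$. The sets $E_n^\pm$ increase with $n$, because the values of $\beta$ are intervals. Hence $q^\pm=0$ a.e. in $\bigcup_nE_n^\pm$, which is (2.11).

On a compact subset of $\{\varphi^*\in R\}$ we have $a_1=a_2=a$. For large $n$, this coefficient equals $\underline D\beta(\varphi^*)$ where $z=0$. Elsewhere it is a convex combination of $\underline D\beta(\varphi^*)$ and $(\beta(\varphi^*+z)-\beta(\varphi^*))/z$. The coefficients are therefore uniformly bounded on that subset, and their pointwise cluster values lie between $\underline D\beta(\varphi^*)$ and $\overline D\beta(\varphi^*)$. By Fatou's lemma, so does any weak star limit $\gamma$. The strong convergence of $q_n$ and a diagonal argument give (2.12). ∎

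For the rest of the paper, $\beta=\partial I_{[-1,1]}$ and $d_n=n1_P$. Discarding finitely many indices, we assume $\|z\|_\infty+\eta_n<1/2$. Then $\varphi=-\chi$ wherever $|\varphi|=1$, and we have

$$z=\chi|z|\ \text{ on }A,\qquad\zeta=-\chi|\zeta|\ \text{ a.e. outside }P,\qquad|\zeta|=|\xi^*|\ \text{ a.e. in }P\cap\{z\ne0\}.\tag{5.6}$$

Moreover, (5.1) gives, almost everywhere,

$$a=\zeta=0\ \text{ in }\{|\varphi^*|<1-\|z\|_\infty\},\qquad a\ge\min\Big\{n,\frac{|\xi^*|}{\|z\|_\infty+\eta_n}\Big\}\ \text{ in }P.\tag{5.7}$$

**Proposition 5.2.** *For all sequences $K_n$ and $s_n$ as at the beginning of this section, and every compact $F\subset A$, some triplet in $\mathcal M(F)$ satisfies (5.4).*

We divide the proof into four steps.

**The coefficients.** Consider the neighborhoods
$$N_n=\{\operatorname{dist}(\cdot,F)<1/n\}\cap\{|\varphi^*|>1-\eta_n\}$$
of $F$, with $N_n=\emptyset$ if $F=\emptyset$. Write $\tilde q=\chi q$. For a number $k_n\ge n$ to be fixed below, take

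$$\nu=\chi\big(a\tilde q^+-(a1_P+k_n1_{N_n})\tilde q^-\big).\tag{5.8}$$

The functions $a$, $\zeta$ and $1_{N_n}$ are zero where $|\chi|\ne1$, so (5.8) has the form required in (4.2). We compute
$$\nu z-q\zeta=(\tilde q^+-1_P\tilde q^-)\chi(az-\zeta)+1_{Q\setminus P}\,\tilde q^-\chi\zeta-k_n1_{N_n}\tilde q^-\chi z.$$
The first term is estimated by (5.2), and the second is nonpositive by (5.6). For the third, note that $\chi z=\chi\varphi+|\varphi^*|\ge-\eta_n$ in $N_n$. This proves (5.3), whatever the value of $k_n$.

**The choice of $k_n$.** We have

$$L^*\tilde q+a\tilde q^+-(a1_P+k_n1_{N_n})\tilde q^-=\tilde g,\qquad\tilde g=\chi g+qL^*\chi-2\sigma\nabla\chi\cdot\nabla q,\tag{5.9}$$

and $\|\tilde g\|_2\le c$ by (4.3). Kato's inequality yields $L^*\tilde q^-\le|\tilde g|$.

Take cutoffs $\psi_n,\hat\psi_n$ supported in $N_n$, with $\psi_n=1$ near $F$ and $\hat\psi_n=1$ near $\operatorname{supp}\psi_n$. The function $y=\hat\psi_n\tilde q\in\mathcal Z$ satisfies
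$$L^*y-k_ny^-=\hat\psi_n(\tilde g-a\tilde q^++a1_P\tilde q^-)+\tilde qL^*\hat\psi_n-2\sigma\nabla\hat\psi_n\cdot\nabla\tilde q.$$
The right-hand side is bounded in $L^2(Q)$, and $y(T)$ in $V$, by a constant $c_n$ independent of $k_n$ and of $v\in K_n$. Testing with $y-\Delta y$ gives
$$k_n\|y^-\|^2_{L^2(0,T;V)}\le c_n.$$
Since $y^-=\tilde q^-$ near $\operatorname{supp}\psi_n$, we can fix $k_n\ge n$ so that

$$\|\tilde q^-L^*\psi_n\|_2+2\sigma\|\nabla\psi_n\cdot\nabla\tilde q^-\|_2\le1\quad\text{for all }v\in K_n.\tag{5.10}$$

**Conditions (2.15) and (2.16).** Lemmas 5.1 and 4.2 now give triplets $(p_n,q_n,\nu_n)$ converging, along a subsequence, to an adjoint triplet that satisfies (5.4). The first part of (5.7) and the definition of $N_n$ show that $\operatorname{supp}\nu\subset A$. By the second part, the coefficients $a$ tend to $+\infty$ a.e. in $P$. Since $\int_Paq_n^2\le\int_Q\nu_nq_n\le c$, Fatou's lemma gives $q=0$ a.e. in $P$.

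The function $r_n=(1-\psi_n)\tilde q_n^-$ is zero near $F$, and
$$L^*r_n\le|\tilde g_n|-\tilde q_n^-L^*\psi_n+2\sigma\nabla\psi_n\cdot\nabla\tilde q_n^-,\qquad0\le r_n(T)\le|q_T|.$$
By (5.10), condition (2.14) holds as soon as $C_0$ exceeds a constant depending only on the data and $\chi$. This is our requirement on $C_0$. By (4.3), $\int_{N_n}|\tilde q_n^-|^2\le c/k_n$. Hence $r_n\to(\chi q)^-$ in $L^2(Q)$, and (2.16) is proved.

**Condition (2.17).** Along a further subsequence, $1_P|\nu_n|$ and $1_{N_n}|\nu_n|$ converge weakly star to measures $\rho_1$ and $\rho_2$. By (5.8), $\chi\nu\ge-\rho_1-\rho_2$. The measure $\rho_2$ is supported in $F$, so it remains to show that $\rho_1$ is concentrated on $S$.

For $j>k$, we have $w_k-w_j\ge0$ and $L(w_k-w_j)\ge-k|\xi^*|w_k$. Testing (4.4) with $w_k-w_j$ therefore gives
$$\int_Q|\nu_n|(w_k-w_j)\le k\int_Q|\xi^*|w_k|q_n|+\varepsilon_k,$$
where
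$$\varepsilon_k=c\|w_k-w_\infty\|_2+c\|(w_k-w_\infty)(T)\|_H.$$
Let $j\to\infty$, recalling that $w_\infty=0$ a.e. in $P$. Then let $n\to\infty$, recalling that $q\xi^*=0$. We obtain
$$\int_{\overline Q}w_\infty\,d\rho_1\le\int_{\overline Q}w_k\,d\rho_1\le\varepsilon_k.$$
Since $\varepsilon_k\to0$ by dominated convergence, $\rho_1(\overline Q\setminus S)=0$. ∎

## 6. The converse implication

**Proposition 6.1.** *Let $v\in\mathcal U_{ad}$ and $\varepsilon>0$. There is a compact set $F\subset A$ such that*
$$\ell_p(v-u^*)\le\liminf_{s\searrow0}D_s(v)+\varepsilon\quad\text{for every }(p,q,\nu)\in\mathcal M(F).$$

Choose $s_i\searrow0$ along which the lower limit is attained. Let $z_i,\zeta_i,f_i$ be the increments associated with $u^*+s_i(v-u^*)$, **divided by $s_i$**. By (3.4),

$$\|z_i\|_\infty+\|\nabla z_i\|_2+\|f_i\|_{L^6(0,T;H)}+\|G|\zeta_i|\|_\infty\le c.\tag{6.1}$$

Again there are four steps.

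**A barrier adapted to the direction.** Let $a^{(j)}$ be the coefficient (5.1) for this $v$ and $n=j$. Solve
$$L^*\omega_j+a^{(j)}\omega_j=1,\qquad\omega_j(T)=1,$$
and put $\mu_j=a^{(j)}\omega_j$. Then $0\le\omega_j\le1+T$ and $\|\mu_j\|_1+\|\nabla\omega_j\|_2\le c$. As in Lemma 4.2, along a subsequence, $\omega_j\to\omega$ in $L^2(Q)$ and a.e., and $\mu_j\to\mu\ge0$ weakly star. By (5.7) and Fatou's lemma, $\operatorname{supp}\mu\subset A$ and $\omega=0$ a.e. in $P$. We claim that

$$\int_{\overline Q}|z_i|\,d\mu+\int_Q\omega|\zeta_i|\to0.\tag{6.2}$$

We have $L(\chi z_i)+\chi\zeta_i=h_i$, where $h_i=\chi f_i+z_iL\chi-2\sigma\nabla\chi\cdot\nabla z_i$ is bounded in $L^2(Q)$. Testing the equation for $\omega_j$ with $\chi z_i$ gives
$$I_i:=\int_Q\chi z_i+\int_\Omega(\chi z_i)(T)=\int_Q\omega_jh_i+\int_Q\omega_j\chi\big(a^{(j)}z_i-\zeta_i\big)$$
for all $i$ and $j$. For $j=i$, inequality (5.2) shows that
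$$I_i=\int_Q\omega_ih_i+O(1/i).$$
If instead $j\to\infty$ with $i$ fixed, (5.6) gives
$$I_i=\int_Q\omega h_i+\int_{\overline Q}|z_i|\,d\mu+\int_Q\omega|\zeta_i|.$$
Since $\int_Q(\omega_i-\omega)h_i\to0$, subtraction proves (6.2).

**The choice of $F$.** Along a further subsequence, $z_i\to0$ $\mu$-almost everywhere. Let $M\ge1$. By inner regularity, there is a compact set $F\subset A$ with

$$\mu(\overline Q\setminus F)\le M^{-2},\qquad z_i\to0\ \text{ at every point of }F.\tag{6.3}$$

We show that $z_i\to0$ at every point of $S$ as well. Fix $k$. For $i$ so large that $ks_i\|z_i\|_\infty\le1$, (5.6) gives $|\zeta_i|\ge k|\xi^*||z_i|$. By (3.3) and comparison, $|z_i|\le G_k|f_i|$. This holds everywhere in $\overline Q$, since both sides are continuous.

Let $(t,x)\in S$. The functional $f\mapsto(G_kf)(t,x)$ on $L^6(0,T;H)$ is represented by a function $\Phi_k\in L^{6/5}(0,T;H)$. These functions are nonnegative and nonincreasing in $k$, and $\int_Q\Phi_k=w_k(t,x)\to0$. By dominated convergence, $\Phi_k\to0$ in $L^{6/5}(0,T;H)$. Hence
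$$\limsup_i|z_i(t,x)|\le c\inf_k\|\Phi_k\|_{L^{6/5}(0,T;H)}=0.$$

Now let $(p,q,\nu)\in\mathcal M(F)$ be arbitrary. By (2.15), (2.17), (5.6) and dominated convergence,

$$\int_{\overline Q}z_i\,d\nu=\int_A|z_i|\,d(\chi\nu)\ge-\int_{F\cup S}|z_i|\,d|\nu|\to0.\tag{6.4}$$

With $r=(\chi q)^-$, relations (2.15) and (5.6) also give

$$-\int_Qq\zeta_i=\int_Q\chi q|\zeta_i|\ge-\int_Qr|\zeta_i|.\tag{6.5}$$

**Comparison with the barrier.** Let $r_n$ and $e_n$ be as in Definition 2.4, with $r_n=0$ on an open neighborhood $O_n$ of $F$. Let $y\ge0$ be the weak solution of
$$L^*y=(e_n-M)^++M\mu_j1_{Q\setminus O_n},\qquad y(T)=(r_n(T)-M)^+.$$
The function $Y=r_n-M\omega_j-y$ satisfies
$$L^*Y\le M\mu_j1_{O_n},\qquad Y(T)\le0,\qquad Y\le0\ \text{ in }O_n.$$
Testing with $Y^+$ over $(t,T)$ shows that $Y^+=0$. Thus $r_n\le M\omega_j+y$.

Next, test the equation for $y$ with $G|\zeta_i|$. Using (6.1), (2.14) and the inequality $(e-M)^+\le e^2/M$, we find
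$$\int_Qy|\zeta_i|\le c\big(\|L^*y\|_1+\|y(T)\|_{L^1(\Omega)}\big)\le\frac{cC_0^2}M+cM\int_{Q\setminus O_n}\mu_j.$$
Since $\overline Q\setminus O_n$ is compact and disjoint from $F$, the upper limit of the last integral as $j\to\infty$ is at most $M^{-2}$, by (6.3). Letting first $j\to\infty$ and then $n\to\infty$, we conclude that

$$\int_Qr|\zeta_i|\le M\int_Q\omega|\zeta_i|+\frac{c(C_0^2+1)}M.\tag{6.6}$$

Here $c$ is independent of $M$, of $i$ and of the triplet.

**Conclusion.** Divide (4.1) by $s_i$ and insert (6.4)–(6.6). In view of (6.2),
$$\lim_iD_{s_i}(v)\ge\ell_p(v-u^*)-\frac{c(C_0^2+1)}M.$$
Proposition 6.1 follows by taking $M$ large. ∎

**Proof of Theorem 2.5.** Fix $v\in\mathcal U_{ad}$. Apply Proposition 5.2 with $K_n=\{v\}$ and with $s_n$ realizing $\limsup_{s\searrow0}D_s(v)$. It shows that every $\mathcal M(F)$ is nonempty and gives the first inequality in
$$\limsup_{s\searrow0}D_s(v)\le\inf_F\ \sup_{\mathcal M(F)}\ell_p(v-u^*)\le\liminf_{s\searrow0}D_s(v).$$
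The second inequality is Proposition 6.1. This proves i).

If $u^*$ is stationary, apply Proposition 5.2 with $\bigcup_nK_n$ dense and $s_n$ as in (5.5). We obtain, for every $F$, a triplet in $\mathcal M(F)$ satisfying (2.10). Conversely, if such triplets exist, every supremum in (2.18) is nonnegative for every $v\in\mathcal U_{ad}$. Hence $u^*$ is stationary. ∎

## 7. Appendix

We justify the last sentence of Remark 2.6. Take
$$\lambda\equiv m\equiv1,\quad\pi\equiv0,\quad\vartheta_0=0,\quad\varphi_0=-1,\quad\kappa_1=0,\quad\kappa_2=1,\quad\varphi_\Omega=0,\quad u^*=0.$$
Then $(\vartheta^*,\varphi^*,\xi^*)=(0,-1,0)$, $A=\overline Q$, $S=\{0\}\times\overline\Omega$, $\chi=1$ and $q_T=-1$. Define $\nu_0$ by $\int v\,d\nu_0=-\int_\Omega v(T)$. The triplet $(0,0,\nu_0)$ belongs to $\mathcal M(A)$ and satisfies (2.10) for any control box containing $0$.

Let $\bar\vartheta$ solve the heat equation with zero initial value and with the dynamic boundary condition for $u\equiv1$. It is nonnegative and does not vanish identically on any initial time interval. By the strong maximum principle, $\bar\vartheta>0$ in $Q$.

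**The set $F=A$ is not enough.** Let $u_{\min}=0$ and $u_{\max}=1$. For small constant controls $u=s>0$, the upper obstacle is not reached. By scaling and uniqueness, $\varphi=-1+s\bar z$ with $\bar z\ge0$ independent of $s$. If $\bar z\equiv0$, then $\xi=\vartheta=s\bar\vartheta>0$, contrary to $\xi\in\beta(-1)$. After decreasing $T$ if necessary, we thus have
$$\mathcal J'(0;1)=-\int_\Omega\bar z(T)<0.$$
So $u^*$ satisfies the C-stationarity system and the system of M-type for $F=A$, although it has a descent direction.

**One triplet cannot serve all sets.** Let $u_{\min}=-1$ and $u_{\max}=0$. For every admissible control, the solution $\vartheta$ of the heat equation is nonpositive, and $(\vartheta,-1,\vartheta)$ is the state. Hence $u^*$ is optimal.

Suppose that a triplet in $\mathcal M(A)\cap\mathcal M(\emptyset)$ satisfies (2.10). Then $q\ge0$, $p_\Gamma\le0$, and $\nu\ge0$ on $\{t>0\}$. Testing (2.7) with $\bar\vartheta$ gives
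$$\int_Qq\bar\vartheta=\alpha\int_\Sigma p_\Gamma\le0.$$
Thus $q=0$ and $p=0$. By (2.8), $\nu=\nu_0$ on $\{t>0\}$, a contradiction. Strong stationarity therefore fails at this optimal control.
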